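\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\title[SLE$_4$ in multiply connected domains]%
{On the exact solution of SLE$_4$ in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of the homotopy class of SLE$_4$ in a planar domain with any finite number of holes. First, we attach to the domain a Fredholm determinant that depends on a flat connection of rank two, and show that its Fourier coefficients with respect to the scalar part of the connection lead to solutions of a null-vector equation on moduli space. Then we bound these solutions uniformly up to the boundary of moduli space. Finally, we show that their coefficients in the basis of laminations give the probability that the level line of the Gaussian free field lies in a prescribed homotopy class. This evaluates the partition function of Lawler's chordal SLE$_4$, class by class and in every connectivity, and with it the drift of the associated diffusion on moduli space.
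\end{abstract}

\maketitle

\section{Introduction}

This paper gives an exact solution of chordal SLE$_4$ in finitely connected planar domains. Bauer and Friedrich, \cite{BF1,BF2}, described conformally invariant Markovian curves in such a domain by a motion on the boundary coupled to a motion of the moduli, and called the resulting process a Schiffer diffusion. Their axioms leave the drift of the boundary motion free. They asked which drift belongs to which model, and expected the answer to come from conformal field theory. For $\kappa\le4$, Lawler, \cite{La}, later singled out one measure on curves by its behavior under restriction. Its drift is the logarithmic derivative of its total mass, so the problem becomes that of computing this mass. More generally, one would like to know the mass of each homotopy class. There are infinitely many classes as soon as the domain has two holes.

We solve this problem for $\kappa=4$. To a domain with $n$ holes and two points on its outer boundary we attach an explicit Fredholm determinant $A(\chi,\rho)$, with values in the $2\times2$ matrices. Here $\chi\in(\mathbb C^*)^n$ and $\rho\in\SL^n$ are the monodromies of a flat connection. The determinant has a unique expansion
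\[
	A(\chi,\rho)=\sum_{m\in\mathbb Z^n}\ \sum_{\alpha,L}
	c_m(\alpha,L)\,\chi^m\rho(\alpha)\prod_{\ell\in L}\Tr\rho(\ell),
\]
where $\alpha$ is a simple arc between the two points and $L$ is a system of simple loops disjoint from $\alpha$. Let $\gamma$ be the level line of the Gaussian free field whose heights on the holes are specified by $m$. Our main result, Theorem \ref{T:main}, is that
\[
	\PP_m(\gamma\in\alpha)=
	\frac{\sum_L N_m(\alpha,L)\,c_m(\alpha,L)}
	{\sum_{\alpha',L}N_m(\alpha',L)\,c_m(\alpha',L)},
\]
where $N_m(\alpha,L)$ counts the orientations of $L$ for which $\alpha+L$ has homology class $m$. The mass that Lawler's measure gives to $\alpha$ is this probability, for $m=[\alpha]$, times a known Gaussian factor.

Exact results of this kind have been confined to the lowest connectivities. In simply connected domains the connection probabilities of level lines were found by Kenyon and Wilson, \cite{KW}, for double dimers, and by Peltola and Wu, \cite{PW}, in the continuum. The annulus was treated by Hagendorf, Bernard and Bauer, \cite{HBB}, and recently, with several curves, by Huang, Liu and Wu, \cite{HLW}. In higher connectivity the level line has been studied through its Gaussian martingales, \cite{IK,ABK}. Aru and Bordereau, \cite{AB}, wrote Lawler's SLE$_4$ as a mixture of level lines conditioned on topological events, and deduced that its mass is finite. The probabilities of these events are what we compute. To our knowledge they were not known for two or more holes. The obstacle is that the Gaussian martingales see only homology.

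Several of our tools are borrowed. The use of $\SL$-connections to detect homotopy classes is due to Kenyon, \cite{Ke}. Dub\'edat, \cite{Du}, showed that in a simply connected domain with punctures the isomonodromic tau function gives SLE$_4$ martingales, and Basok and Chelkak, \cite{BC}, showed how to extract probabilities from it. The determinants are those of free fermions, \cite{SW,TZ,GL}, and their variational formulas go back to Fay, \cite{Fa}. Two new difficulties appear when the punctures are replaced by holes. The fermions then carry an abelian factor that does not decouple, and we have to remove it. Also, the resulting local martingales have no evident sign or bound, so we have to control them along every degeneration of the moduli. We do not treat other values of $\kappa$, or curves that end in the bulk or on a hole.

The sections are arranged as follows. Section \ref{S:prel} recalls what we need about level lines and laminations. In Section \ref{S:sewing} we define the determinant, and in Section \ref{S:connection} we vary the connection and obtain two Ward identities. In Section \ref{S:null} these are combined with Loewner's equation to give the null-vector equation. Section \ref{S:moduli} deals with the boundary of moduli space and contains the main estimate, Theorem \ref{T:bound}. In Section \ref{S:sle} we derive the formula and apply it to Lawler's measure.

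\section{Preliminaries}\label{S:prel}

Let $D$ be the upper half-plane $\mathbb H$ with $n\ge1$ disjoint closed disks $O_1,\dots,O_n$ removed, and let $x=0$, $y=\infty$. By Koebe's theorem this covers every finitely connected domain with non-degenerate boundary components and two marked points on the same component. We call a simple curve $\gamma$ from $x$ to $y$ {\em admissible} if it lies in $D$ apart from its endpoints. We parametrize it by half-plane capacity in $\mathbb H$, so that
\[
	\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},
\]
and we set $D_t=g_t(D\setminus\gamma[0,t])$, with marked points $W_t$ and $y$. Homotopy classes in $D_t$ are identified with those in $D$ by means of $g_t$ and the arc $\gamma[0,t]$.

Join the holes to the positive real axis by disjoint crosscuts. The signed numbers of crossings of a path or an oriented loop form its homology class, a vector in $\mathbb Z^n$. Paths between the marked points are read from $y$ to $x$. We choose the signs so that, for an admissible curve, $[\gamma]_k=1$ if $O_k$ lies on the same side of $\gamma$ as the negative axis, and $[\gamma]_k=0$ otherwise.

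For $m\in\mathbb Z^n$ and $\xi\in\mathbb R$, let $u^m_t(\,\cdot\,;\xi)$ be the bounded harmonic function in $D_t$ with boundary values $\pi$ on $(-\infty,\xi)$, $0$ on $(\xi,\infty)$, and $\pi m_k$ on the $k$th hole. It is the imaginary part of a primitive of a meromorphic differential on the double of $D_t$,
\begin{equation}\label{E:j}
	j^m=\left(\frac1{z-\xi}+j^m_0+j^m_1\,(z-\xi)+\cdots\right)dz .
\end{equation}
This differential has simple poles at $\xi$ and $y$ only, and it is an affine function of $m$.

Let $2\lambda$ be the height gap of the Gaussian free field. Denote by $\PP_m$ the law of the zero level line, started at $x$, of the field in $D$ with mean $\lambda(1-2u^m_0(\,\cdot\,;0)/\pi)$. All boundary values have modulus at least $\lambda$, and they change sign only at $x$ and $y$. It is known that the level line is then almost surely admissible, and that $u^m_t(g_t(z);W_t)$ is a continuous local martingale for each $z$, see \cite{SS,ASW,ALS}.

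This determines the driving function. The Poisson kernel $P=\partial_\xi u^m_t$ is positive, so $W$ is a semimartingale. The $t$-derivative of $u_t^m(g_t(z);\xi)$ at $\xi=W_t$ is harmonic and vanishes on the boundary. Its singular part, as a function of $\zeta=g_t(z)$, is $\Im[2(\zeta-\xi)^{-2}+2j^m_0(\zeta-\xi)^{-1}]$. Hence it equals $-2\partial_\xi P-2j^m_0P$. Since $P$ and $\partial_\xi P$ are linearly independent, It\^o's formula gives
\begin{equation}\label{E:sde}
	dW_t=2\,dB_t+2j^m_0\,dt\qquad\text{under }\PP_m .
\end{equation}

We turn to laminations. Let $\rho=(\rho_1,\dots,\rho_n)\in\SL^n$ be the matrices picked up on crossing the crosscuts, and let $\rho(\omega)$ be the holonomy of a path $\omega$. A {\em multicurve} $L$ is an isotopy class of finite, possibly empty, families of disjoint non-contractible simple loops. We write $\#L$ for the number of loops and $\Tr_L(\rho)=\prod_{\ell\in L}\Tr\rho(\ell)$. The functions $\Tr_L$ form a basis of the conjugation invariant polynomials, \cite{FG}.

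Basok and Chelkak, \cite{BC}, proved the analytic version. For a disk with finitely many holes, every conjugation invariant entire function of $\rho$ has a unique expansion $\sum_Lc(L)\Tr_L$ whose coefficients decay faster than any exponential in $|L|$. Here $|L|\ge\#L$ is the minimal number of intersections of $L$ with a fixed triangulation. By the open mapping theorem, each of the norms $\sum_L C^{|L|}|c(L)|$ is continuous with respect to locally uniform convergence.

We need this for entire functions $F(\rho)$ with values in the $2\times2$ matrices that commute with simultaneous conjugation. Attach to $D$ a band from $x$ to $y$ with holonomy $h$. The new surface is a disk with $n+1$ holes, and $\Tr(hF(\rho))$ is an invariant function for it.

If $F$ is a polynomial, then it is a linear combination of holonomies of paths multiplied by traces of loops. Crossings can be resolved by the identity $M+M^{-1}=\Tr M$, valid in $\SL$. So only multicurves that cross the band exactly once occur. Every $F$ is a locally uniform limit of such polynomials, as one sees by averaging polynomial approximations over $\mathrm{SU}(2)$. We obtain a unique expansion
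\begin{equation}\label{E:expansion}
	F(\rho)=\sum_{\alpha,L}c(\alpha,L)\,\rho(\alpha)\Tr_L(\rho),
\end{equation}
where $\alpha$ is a class of simple arcs from $y$ to $x$ and $L$ is a multicurve in $D\setminus\alpha$. The norm
\[
	\|F\|=\sum_{\alpha,L}2^{\#L}\,|c(\alpha,L)|
\]
is continuous with respect to locally uniform convergence. It does not depend on the choice of crosscuts.

Let $N_m(\alpha,L)$ be the number of ways to orient the loops of $L$ so that $[\alpha]+\sum_{\ell\in L}[\ell]=m$, and set
\begin{equation}\label{E:Phi}
	\Phi^\alpha_m(F)=\sum_LN_m(\alpha,L)\,c(\alpha,L).
\end{equation}
Then $\sum_\alpha|\Phi^\alpha_m(F)|\le\|F\|$. If we put $\rho_k=\operatorname{diag}(v_k,v_k^{-1})$, then $\sum_\alpha\Phi^\alpha_m(F)$ is the coefficient of $v^m$ in the upper left entry of $F$.

\section{Sewing data and canonical kernel}\label{S:sewing}

{\em Sewing data} consist of finitely many Riemann spheres and a finite set of half-edges $e$, which are paired into edges $\{e,\bar e\}$. Each half-edge carries a number $q_e=q_{\bar e}\in(0,1)$ and a univalent map $f_e$ from the unit disk into one of the spheres. These maps commute with complex conjugation, send the upper half-disk into $\mathbb H$, and have disjoint images. We remove the sets $f_e(\{|z|\le q_e\})$ and identify
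\[
	f_e(z)\sim f_{\bar e}(-q_e/z),\qquad q_e<|z|<1 .
\]
The upper half-planes are then glued to a bordered surface $\Sigma$, and the spheres to its double $\widehat\Sigma$. We call the circles $|z|=\sqrt{q_e}$ the {\em seams}.

Conversely, take disjoint crosscuts that cut $\Sigma$ into simply connected pieces and whose doubles are analytic. Cutting along the doubles and filling in disks gives sewing data. If $\Sigma$ is planar with $n$ holes, we can do this with one sphere and $n$ edges.

A local system of rank $r$ on $\Sigma$ is given by matrices $E_e\in\mathrm{GL}_r(\mathbb C)$ with $E_{\bar e}=E_e^{-1}$. Here $E_e$ is the holonomy of a path that enters the disk $\bar e$ and emerges from the disk $e$. Choose signs $\varepsilon_e=-\varepsilon_{\bar e}$. A {\em spinor} is a $\mathbb C^r$-valued meromorphic half-differential $\psi$ whose expressions in the coordinates $f_e$ satisfy
\begin{equation}\label{E:glue}
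	\psi_e(z)=\varepsilon_e\,\frac{\sqrt{q_e}}{z}\,E_e\,\psi_{\bar e}(-q_e/z).
\end{equation}
Thus $\psi$ is a section over $\widehat\Sigma$ of the double of the local system, tensored with the double $S$ of a spin structure on $\Sigma$. A change of spin structure amounts to a change of sign of some of the $E_e$.

Let $s_0(z,w)=1/(z-w)$, regarded as a half-differential in each variable, and let $s_0=0$ between different spheres. Define a matrix $K$, indexed by half-edges and by integers $p\ge0$, through
\[
	\sum_{p,p'\ge0}K^{pp'}_{ee'}z^pw^{p'}
	=f_e'(z)^{1/2}f_{e'}'(w)^{1/2}s_0(f_e(z),f_{e'}(w))
	-\frac{\delta_{ee'}}{z-w}.
\]
Similarly, let the row $s_0(z,\cdot)$ and the column $s_0(\cdot,w)$ consist of the Taylor coefficients of $s_0$ in the coordinates $f_e$.

Write $\psi_e=\sum_{p\ge0}(\psi^+_{e,p}z^p+\psi^-_{e,p}z^{-p-1})$. If $\psi$ is holomorphic outside the removed disks, then $\psi=s_0(z,\cdot)\psi^-$, and so $\psi^+=K\psi^-$. Condition \eqref{E:glue} reads $\psi^-=Q\psi^+$, where
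\[
	(Q\psi^+)_{e,p}=\varepsilon_e(-1)^p\,q_e^{p+1/2}\,E_e\,\psi^+_{\bar e,p}.
\]
We set $Y=(1-QK)^{-1}Q$ and
\begin{equation}\label{E:tau}
	\tau=\det(1-QK),\qquad
	s(z,w)=s_0(z,w)+s_0(z,\cdot)\,Y\,s_0(\cdot,w).
\end{equation}

The generating function of $K$ is holomorphic in the bidisk. Hence, after conjugation by a diagonal matrix, the entries of $QK$ decay geometrically in $p$ and $p'$. The product of $\tau$ with any minor of a matrix $[s(z_a,w_b)]$ is a bordered determinant of the same kind. All these determinants are therefore holomorphic in the $E_e$. They are continuous in the sewing data, also when some $q_e$ tend to zero.

By construction, $\tau=0$ exactly when there is a non-zero holomorphic spinor. Otherwise $s(\cdot,w)$ is the unique matrix of spinors with the single pole $1/(z-w)$. We call $s$ the {\em canonical kernel}; it is the Szeg\H o kernel of the local system.

If the $E_e$ are unitary, then $\tau\ne0$. Indeed, for a holomorphic spinor the Hermitian product $\langle\psi(z),\psi(\bar z)\rangle\,dz$ is a holomorphic differential on $\Sigma$ that equals $|\psi|^2|dz|$ along the boundary. Stokes' theorem then gives $\psi=0$.

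The central object of this paper is
\begin{equation}\label{E:A}
	A=\tau\,s(x,y),
\end{equation}
where $x$ and $y$ are boundary points outside the disks. We use it for $r=1$ with $E=\chi$, and for $r=2$ with $E=\chi\rho$, where $\chi$ is scalar and $\det\rho=1$. The Laurent monomials in $\chi$ are indexed by homology classes, of loops for $\tau$ and of paths from $y$ to $x$ for $A$. We write
\[
	\tau=\sum_la_l\chi^l,\quad A=\sum_lb_l\chi^l\quad(r=1),\qquad
	A=\sum_mA_m(\rho)\chi^m\quad(r=2).
\]
Each $A_m$ is entire and commutes with conjugation, so it has an expansion \eqref{E:expansion}.

For $\rho=\operatorname{diag}(v,v^{-1})$ the determinant factors into two of rank one, with $E=\chi v$ and $E=\chi/v$. The upper left entry of $A_m$ is therefore
\begin{equation}\label{E:Z}
	\sum_{\mu\equiv m\ (\mathrm{mod}\ 2)}Z_{m,\mu}\,v^\mu,\qquad
	Z_{m,\mu}=b_{(m+\mu)/2}\;a_{(m-\mu)/2}.
\end{equation}
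In particular $\sum_\alpha\Phi^\alpha_m(A_m)=Z_{m,m}=a_0b_m$.

If $D$ is presented as the quotient of $\mathbb H$ by a Fuchsian group, one may take a single sphere and M\"obius maps $f_e$. The entries of $K$ are then elementary functions of the generators. Where the expansions in $QK$ converge, $s$ is a Poincar\'e series of weight $1/2$, and $\tau$ is a twisted Selberg product at its central point. We will not need this description.

\section{Variation of the connection}\label{S:connection}

In a local coordinate and a flat frame, write
\[
	s(z,w)=\frac1{z-w}+R(z,w).
\]
The holomorphic differential $R(z,z)\,dz$ does not depend on the coordinate.

Let $\delta E_e=\eta_eE_e$. Then $\delta Q=\eta Q$, and so
\[
	\delta\ln\tau=-\Tr(\eta YK),\qquad \delta Y=(1-QK)^{-1}\eta Y.
\]
By \eqref{E:tau}, the entry $(YK)^{pp'}_{ee}$ is the coefficient of $z^{-p-1}w^{p'}$ in $R$. The column $Ys_0(\cdot,w)$ consists of the polar coefficients of $s(\cdot,w)$, and the row $s_0(z,\cdot)(1-QK)^{-1}$ of the regular coefficients of $s(z,\cdot)$.

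Passing from $e$ to $\bar e$ exchanges polar and regular coefficients, and reverses the signs of both $\eta$ and the residue. The two half-edges of an edge thus contribute the two halves of a contour integral, and we find
\begin{equation}\label{E:variation}
\begin{aligned}
	\delta\ln\tau&=-\sum_{\text{edges}}\frac1{2\pi i}\oint_e\Tr\big(\eta_eR(\zeta,\zeta)\big)\,d\zeta,\\
	\delta s(z,w)&=\sum_{\text{edges}}\frac1{2\pi i}\oint_es(z,\zeta)\,\eta_e\,s(\zeta,w)\,d\zeta .
\end{aligned}
\end{equation}
Here one half-edge $e$ is chosen in each edge, and its seam is traversed counterclockwise.

The first formula pairs the closed form $R(\zeta,\zeta)\,d\zeta$ with the cohomology class of the deformation. It follows that $\tau$ depends on the sewing data only through a constant factor. Other choices of sewing data, of spin structure, or of coordinates at $x$ and $y$ therefore multiply $A_m$ by a non-zero constant that does not depend on $\rho$. Such constants will cancel in all our formulas.

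For the rest of this section we use one sphere and edges $1,\dots,n$. Let $\omega_k$ be the holomorphic differential with $\oint_l\omega_k=\delta_{kl}$. The function $F_k=\exp(2\pi i\int\omega_k)$ is single-valued on the cut surface, and across the seams it is multiplied by constants $\nu^k\in(\mathbb C^*)^n$.

By uniqueness, replacing $E$ by $\nu^kE$ replaces $s(z,w)$ by $F_k(z)s(z,w)/F_k(w)$. This adds $2\pi i\,\omega_k$ to $R(z,z)\,dz$. By \eqref{E:variation}, it multiplies $\tau$ by a constant times $(\det E_k)^{-1}=\chi_k^{-r}$.

Let $\Delta$ be the product of $\tau$ with a minor of $[s(z_a,w_b)]$, and let $\Delta_m$ be its Laurent coefficients in $\chi$. Comparing coefficients, we obtain
\begin{equation}\label{E:shift}
	\Delta_{m+r\mathbf 1_k}=C\,\frac{\prod_bF_k(w_b)}{\prod_aF_k(z_a)}\,\Delta_m .
\end{equation}
Here $\mathbf 1_k$ is the $k$th unit vector, and $C\ne0$ depends neither on $\rho$ nor on the points.

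\begin{lemma}\label{L:nonzero}
Let $r=1$, and let $z_1,\dots,z_d,w_1,\dots,w_d$ be distinct points of $\widehat\Sigma$, where $d\ge0$. Then no Laurent coefficient of $\tau\det[s(z_a,w_b)]$ vanishes. In particular, all $a_l$, $b_l$ and $Z_{m,\mu}$ are non-zero.
\end{lemma}

\begin{proof}
By \eqref{E:shift} it suffices to show that the function is not identically zero. Suppose that $\tau\neq0$ and the determinant vanishes. Then a non-zero combination of the $s(\cdot,w_b)$ vanishes at all the $z_a$, so the line bundle $S\otimes\chi\,(\sum w_b-\sum z_a)$ has a holomorphic section.

This bundle has degree $n-1$, and $\widehat\Sigma$ has genus $n$. As $\chi$ varies it runs through all line bundles of that degree. This is because the monodromy of a flat line bundle along the seams can be removed by adding a holomorphic differential to its connection. A generic line bundle of degree $n-1$ has no section.
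\end{proof}

We now let the first marked point $\xi$ vary, and put $\sigma(z)=s(z,y)$, so that $A=\tau\sigma(\xi)$. For a $2\times2$ matrix let $M^\sharp=\Tr M-M$ be its adjugate. Consider the differentials
\begin{align*}
	J(z)&=\tau\,\big[\Tr R(z,z)\,\sigma(\xi)-s(\xi,z)\,\sigma(z)\big],\\
	\Psi(z)&=\tau\,s(z,\xi)^\sharp\,\sigma(z),
\end{align*}
the second for $r=2$ only. Their entries are sums of limits of minors of $s$, multiplied by $\tau$. Hence they are holomorphic in $(\chi,\rho)$.

\begin{lemma}[Ward identities]\label{L:ward}
The Laurent coefficients of $J$ and $\Psi$ satisfy
\[
	J_m=j^mA_m,\qquad \Psi_m=U^mA_m,
\]
where $j^m$ is the differential \eqref{E:j}, and $U^m$ is a scalar differential that does not depend on $\rho$. Moreover, $\partial_\xi b_m=j^m_0b_m$.
\end{lemma}

\begin{proof}
The differential $J$ is single-valued on $\widehat\Sigma$. Its only poles are simple, at $\xi$ and $y$, with residues $A$ and $-A$. By \eqref{E:variation},
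\[
	\frac1{2\pi i}\oint_kJ=-\chi_k\frac{\partial A}{\partial\chi_k}.
\]
Hence $J_m=jA_m$, where $j$ has residues $1$ at $\xi$ and $-1$ at $y$, and period $-2\pi i\,m_k$ around the $k$th disk.

A path of class $m$ starts at $y$, ends at $\xi$, and emerges from the $k$th disk a net number $m_k$ of times. So $j$ counts $-1$ wherever the path starts or emerges, and $+1$ wherever it ends or enters. The same holds for $j^m$, whose period along a doubled crosscut is $2i$ times the difference of the values of $u^m$ at its ends. Thus $j=j^m$.

For $r=1$ the constant term in the expansion of $J$ at $\xi$ is $\tau\sigma'(\xi)$. This gives $\partial_\xi b_m=j_0^mb_m$.

Across the $k$th seam, $\Psi$ is multiplied by $(\det E_k)^{\pm1}=\chi_k^{\pm2}$. So $\Psi_m$ continues into $\Psi_{m\mp2\cdot\mathbf 1_k}$. By \eqref{E:shift}, the latter is $\Psi_m$ times a zero-free holomorphic function of $z$ that does not depend on $\rho$. Therefore all entries of $\Psi_m$, for all $\rho$, are sections of one line bundle on $\widehat\Sigma$. They have at most simple poles, at $\xi$ and $y$.

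For diagonal $\rho$, the upper left entry of $\Psi$ is the product of the rank-one functions $\tau s(z,\xi)$, taken at $\chi/v$, and $\tau s(z,y)$, taken at $\chi v$. By Lemma \ref{L:nonzero}, its coefficient of $\chi^mv^m$ is a section that has no zeros and has poles at both $\xi$ and $y$. The quotient of any entry of $\Psi_m$ by this section is holomorphic on $\widehat\Sigma$, hence constant. The constant is determined by the residue at $\xi$, and the residue of $\Psi_m$ there is $A_m$.
\end{proof}

\section{Null-vector equation}\label{S:null}

Let $\gamma$ be admissible, and let $s$, $\tau$ and $R$ refer to $D_t$ with the spin structure $\sqrt{dz}$. We normalize $\tau$ to be $1$ for the trivial local system. Write
\[
	R_0=R(\xi,\xi),\qquad R_1=\partial_zR(\xi,\xi),\qquad R_2=\partial_wR(\xi,\xi).
\]
Let a dot denote the $t$-derivative of a kernel pulled back by $g_t$ as a half-differential. We claim that, with $\xi=W_t$,
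\begin{equation}\label{E:hadamard}
\begin{aligned}
	\dot s(z,w)&=s(z,\xi)\,\partial_\xi s(\xi,w)-\partial_\xi s(z,\xi)\,s(\xi,w),\\
	\partial_t\ln\tau&=-\Tr(R_1-R_2)+V_0 ,
\end{aligned}
\end{equation}
where $V_0$ does not depend on the local system.

To see this on a short time interval, choose sewing data with one sphere whose disks avoid the growing curve and $y$. The curve then generates a Loewner chain in the upper half of that sphere, and the data evolve by composing the $f_e$ with this chain. In the coordinate and the capacity of the chain, Loewner's equation gives
\[
	\dot s_0(z,w)=-\frac{z-w}{(z-\xi)^2(w-\xi)^2}
	=s_0(z,\xi)\,\partial_\xi s_0(\xi,w)-\partial_\xi s_0(z,\xi)\,s_0(\xi,w).
\]
The identities $\dot Y=Y\dot KY$ and $\partial_t\ln\tau=-\Tr(Y\dot K)$ now give \eqref{E:hadamard} in that coordinate.

Under a change of local coordinate $\varphi$ at the tip, the rate of growth of capacity is multiplied by $\varphi'(\xi)^2$, see \cite{LSW}. The right-hand sides of \eqref{E:hadamard} transform as quadratic differentials, except for a Schwarzian term in $R_1-R_2$. That term does not depend on the local system, and neither does the normalization of $\tau$. This proves the claim.

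Take $w=y$ in \eqref{E:hadamard}. For fixed $z$ in $D_t$ we obtain
\[
	\partial_t\sigma(z)=s(z,\xi)\sigma'(\xi)-\partial_\xi s(z,\xi)\sigma(\xi)
	-\frac{2\sigma'(z)}{z-\xi}+\frac{\sigma(z)}{(z-\xi)^2}.
\]
The poles at $z=\xi$ cancel. By Cauchy's formula, $\sigma$ is continuously differentiable in $t$ also near $\xi$, and at $z=\xi$ its derivative is $R_0\sigma'-R_2\sigma-\frac32\sigma''$. For $r=2$ it follows that
\begin{equation}\label{E:generator}
	(\partial_t+2\partial_\xi^2-V_0)A
	=\tau\left[\tfrac12\sigma''+R_0\sigma'-R_2\sigma-\Tr(R_1-R_2)\,\sigma\right].
\end{equation}

Denote by $J^{(p)}$ and $\Psi^{(p)}$ the coefficients of $(z-\xi)^p$ in $J$ and $\Psi$. From the definitions,
\begin{align*}
	J^{(0)}&=\tau\,[\sigma'+R_0^\sharp\sigma],\\
	J^{(1)}&=\tau\,[\tfrac12\sigma''-R_0\sigma'-R_2\sigma+\Tr(R_1+R_2)\,\sigma],\\
	\Psi^{(1)}&=\tau\,[\tfrac12\sigma''+R_0^\sharp\sigma'+R_1^\sharp\sigma].
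\end{align*}
Hence $\partial_\xi J^{(0)}-\Psi^{(1)}=\tau[\frac12\sigma''+R_2^\sharp\sigma]$, and the right-hand side of \eqref{E:generator} equals
\[
	2\,\partial_\xi J^{(0)}-2\,\Psi^{(1)}-J^{(1)} .
\]
Both sides are holomorphic in $(\chi,\rho)$, so the identity also holds where $\tau=0$.

We now take the coefficient of $\chi^m$. By Lemma \ref{L:ward}, $J^{(0)}_m=j^m_0A_m$, while $J_m^{(1)}$ and $\Psi^{(1)}_m$ are scalar multiples of $A_m$. We have arrived at the following result.

\begin{theorem}[Null-vector equation]\label{T:null}
Along every admissible curve, the function $A_m=A_m(t,\xi;\rho)$ satisfies, at $\xi=W_t$,
\begin{equation}\label{E:null}
	\left(\partial_t+2\,\partial_\xi^2-2j^m_0\,\partial_\xi\right)A_m=V\,A_m ,
\end{equation}
where the scalar $V$ does not depend on $\rho$.
\end{theorem}

All derivatives in \eqref{E:null} exist locally uniformly in $\rho$. So the equation also holds for every continuous linear functional of $A_m$. In particular it holds for $\Phi^\alpha_m(A_m)$ and for $Z_{m,\mu}$.

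\section{Degeneration of moduli}\label{S:moduli}

The domains $D_t$ leave every compact part of moduli space. They do so when the curve reaches $y$, and they come close to doing so whenever it passes near a hole or near its own past. We first treat the end of the curve.

\begin{lemma}\label{L:end}
Let $\gamma$ be admissible, of class $\alpha_0$. As $\gamma(t)\to y$, each ratio $Z_{m,\mu}/Z_{m,m}$ has a finite limit, and
\[
	\frac{\Phi^\alpha_m(A_m)}{Z_{m,m}}\longrightarrow
	\begin{cases}1&\text{if }\alpha=\alpha_0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Choose sewing data for $D$ with one sphere whose disks avoid $\gamma$. This is possible because each hole can be joined to the real axis on its own side of $\gamma$. Then $\gamma$ is a crosscut of the upper half of the sphere, and the two disks of any edge lie on the same side of it.

Let $\theta_t$ map the complement of $\gamma[0,t]$ in this half-plane onto $\mathbb H$, with the tip going to $0$ and $y$ to $\infty$. The maps $\theta_t\circ f_e$ are sewing data for $D_t$. With a suitable coordinate at $y$, we have $s_0(x,y)=1$ and
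\[
	s_0(x,z)=-\frac{\theta_t'(z)^{1/2}}{\theta_t(z)},\qquad s_0(z,y)=\theta_t'(z)^{1/2},
\]
where $x$ now denotes the tip.

The function $\pi^{-1}\arg\theta_t$ is the harmonic measure of the left part of the boundary. It tends to $1$ on the left of $\gamma$ and to $0$ on the right. By reflection there are numbers $\beta_\pm=\beta_\pm(t)>0$ such that, locally uniformly in the disks,
\[
	\theta_t=\pm\beta_\pm(1+o(1)),\qquad\theta_t'=o(\beta_\pm).
\]
The upper sign holds on the right and the lower sign on the left.

Let $\Lambda$ be the diagonal matrix equal to $\beta_\pm^{1/2}$ on the corresponding disks. It commutes with $Q$. The row $s_0(x,\cdot)\Lambda$ and the column $\Lambda^{-1}s_0(\cdot,y)$ tend to zero. The blocks of $\Lambda^{-1}K\Lambda$ between opposite sides are $o(\beta_\pm/(\beta_++\beta_-))$, so they tend to zero too. The remaining blocks are M\"obius invariant. By Carath\'eodory's kernel theorem they converge to the matrices $K$ of the two components $D_\pm$ of $D\setminus\gamma$.

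The frame on the cut surface is parallel along $\gamma$. Therefore, up to normalization,
\[
	A\longrightarrow\chi^{[\alpha_0]}\rho(\alpha_0)\,\tau_{D_+}\tau_{D_-},
\]
locally uniformly in $(\chi,\rho)$. The coefficient of $\chi^m$ in the limit is $\rho(\alpha_0)$ times the product of two invariant entire functions, one for $D_+$ and one for $D_-$. Hence its expansion \eqref{E:expansion} contains only the arc $\alpha_0$. The limit of $Z_{m,m}$ is a product of rank-one coefficients for $D_+$ and $D_-$, and is non-zero by Lemma \ref{L:nonzero}. The lemma follows.
\end{proof}

For the general case we use the compactness of the moduli space of stable bordered Riemann surfaces, \cite{Se,Li}. A sequence of bordered surfaces of one topological type, with two marked boundary points, has a subsequence that converges to a stable surface.

Suppose that the homotopically non-trivial annuli in these surfaces have bounded moduli. Then no closed curve is pinched and no boundary circle collapses, so all nodes of the limit lie on its boundary. Take plumbing coordinates at the nodes, and cut the components of the limit into simply connected pieces. The subsequence is then presented by sewing data on a fixed graph with the following properties:
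\begin{itemize}
\item the maps $f_e$ converge to univalent maps;
\item the marked points converge to distinct points outside the disks;
\item the numbers $q_e$ converge in $[0,1)$.
\end{itemize}
We call an edge {\em nodal} if $q_e\to0$.

The main estimate says that the determinant is controlled by its abelian part.

\begin{theorem}\label{T:bound}
There is a constant $C$, depending only on $D$, such that for every admissible curve, every $t$ and every $m$,
\[
	\|A_m\|\le C\,\sup_\mu|Z_{m,\mu}| ,
\]
where both sides refer to $(D_t,W_t,y)$.
\end{theorem}

\begin{proof}
If not, there is a sequence of such domains and classes along which the ratio of the two sides tends to infinity. A non-trivial annulus in $D_t$ corresponds to a non-trivial annulus in $D$, so its modulus is bounded. We may therefore assume that the domains are given by convergent sewing data as above. The ratio does not depend on the sewing data, and we use the fixed graph to identify homotopy classes along the sequence.

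A class $m$ is now an integer flow on the graph from the sphere of $y$ to the sphere of $x$. Modulo $2$ it is a set of edges that splits into a path from $y$ to $x$ and some cycles. Orienting these gives a flow $m'\equiv m$ with $|m'_e|\le1$ for all $e$. By \eqref{E:shift}, $A_{m'}$ is a constant multiple of $A_m$, so the ratio is the same for $m'$ as for $m$. Passing to a subsequence, we may assume that $m$ is a fixed flow with $|m_e|\le1$.

Put
\[
	\Pi=\prod_{\text{nodal edges}}q_e^{|m_e|/2}.
\]
It suffices to show that $\|A_m\|/\Pi$ is bounded and that $Z_{m,m}/\Pi=a_0b_m/\Pi$ has a non-zero limit.

On each nodal edge replace $\chi_e$ by $\chi_eq_e^{-m_e/2}$. This divides $A_m$ and $b_m$ by $\Pi$. The entries of $Q$ on such an edge then have size $q_e^{\,p+1/2\pm m_e/2}$, so they are bounded by a multiple of $q_e^p$. They all tend to zero, except that for $m_e\ne0$ the entry with $p=0$ in the direction of the flow stays constant. Hence the rescaled determinants converge locally uniformly in $(\chi,\rho)$. In particular $A_m/\Pi$ converges locally uniformly in $\rho$, and $\|A_m\|/\Pi$ is bounded.

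It remains to treat $r=1$. Deleting the nodal edges from the limiting data gives finitely many bordered surfaces. The coefficient $a_0$ converges to the product of their coefficients $a_0$, which is non-zero by Lemma \ref{L:nonzero}.

In the limit of the rescaled $A$, each nodal edge with $m_e\ne0$ adds a term of rank one to $Q$. This term evaluates a spinor at the center $z_a$ of the disk that the flow enters. It creates a simple pole at the center $w_a$ of the disk from which the flow emerges. Put $z_0=x$ and $w_0=y$. Expanding the determinant in this perturbation of finite rank, we see that the term containing each of the corresponding $\chi_e^{m_e}$ has the coefficient
\[
	\pm\,\tau\,\det[s(z_a,w_b)]_{a,b\ge0},
\]
where $\tau$ and $s$ belong to the disjoint union of the limiting surfaces.

The points are distinct. Since the flow is conserved, each surface contains as many $z_a$ as $w_b$. The expression is therefore a product of functions to which Lemma \ref{L:nonzero} applies. The limit of $b_m/\Pi$ is one of its Laurent coefficients, and so is non-zero.
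\end{proof}

\section{SLE$_4$ in multiply connected domains}\label{S:sle}

Fix $m$ and $\alpha$, and evaluate the functions above at $(D_t,W_t,y)$. We set
\[
	M_t=\frac{\Phi^\alpha_m(A_m)}{Z_{m,m}},\qquad
	X^\mu_t=\frac{Z_{m,\mu}}{Z_{m,m}}\quad(\mu\equiv m\ \mathrm{mod}\ 2).
\]
Numerators and denominator solve \eqref{E:null}. By Lemma \ref{L:ward}, $\partial_\xi\ln Z_{m,m}=j^m_0$. Each of these quotients is therefore annihilated by
\[
	\partial_t+2\,\partial_\xi^2+(4j^m_0-2j^m_0)\,\partial_\xi .
\]
This is the generator of \eqref{E:sde}. By It\^o's formula, $M$ and the $X^\mu$ are local martingales under $\PP_m$.

We next identify $X^\mu$. Since $j^m$ is affine in $m$, Lemma \ref{L:ward} and \eqref{E:Z} give
\[
	\partial_\xi\ln X^\mu=j_0^{(m+\mu)/2}-j_0^m=\tfrac12(j^\mu_0-j^m_0).
\]
Thus $dX^\mu=X^\mu\,(j^\mu_0-j^m_0)\,dB$.

Let $T_N$ be the first time at which $t+|W_t|\ge N$ or some hole of $D_t$ comes within $1/N$ of the real axis. Along every admissible curve, these times precede the lifetime and increase to it. Up to $T_N$ the drifts $j^m_0$ and $j^\mu_0$ are bounded, by the gradient estimate for harmonic functions. So $X^\mu/X^\mu_0$, stopped at $T_N$, is a positive martingale.

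Weighting by it changes the drift $2j^m_0$ into $2j_0^\mu$. An equation with bounded drift has a unique weak solution. By Girsanov's theorem, $X^\mu_{T_N}/X^\mu_0$ is therefore the density of $\PP_\mu$ with respect to $\PP_m$ up to time $T_N$. Consequently, for $H>0$,
\[
	\EE_m\left[\,|X^\mu_{T_N}|\,;\,|X^\mu_{T_N}|>H\,\right]
	\le|X^\mu_0|\;\PP_\mu\Big(\sup_t|X^\mu_t|>H\Big).
\]

Under $\PP_\mu$ the curve is admissible, so the supremum is almost surely finite by Lemma \ref{L:end}. Hence $(X^\mu_{T_N})_N$ is uniformly integrable. Moreover $\EE_m|X^\mu_{T_N}|=|X_0^\mu|$, and $\sum_\mu|X^\mu_0|<\infty$ because \eqref{E:Z} converges absolutely on the unit torus. It follows that $\sum_\mu|X^\mu_t|$, stopped at $T_N$, is a martingale, and that its values at the times $T_N$ are uniformly integrable.

By Theorem \ref{T:bound},
\[
	|M_t|\le C\sum_\mu|X^\mu_t| .
\]
Therefore $M$, stopped at $T_N$, is a martingale, and $(M_{T_N})_N$ is uniformly integrable. By Lemma \ref{L:end}, $M_{T_N}$ converges almost surely to the indicator of the event $\{\gamma\in\alpha\}$. Thus $M_0=\PP_m(\gamma\in\alpha)$, and our main result is proved.

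\begin{theorem}[Homotopy class of the level line]\label{T:main}
Let $D$ be a domain with $n$ holes, and let $x,y$ be distinct points of its outer boundary. For $m\in\mathbb Z^n$, let $\gamma$ be the level line from $x$ to $y$ of the Gaussian free field with boundary values $-\lambda$ and $\lambda$ on the two outer arcs and $(1-2m_k)\lambda$ on the $k$th hole. Let $c_m(\alpha,L)$ be the coefficient of $\chi^m\rho(\alpha)\Tr_L(\rho)$ in the determinant \eqref{E:A} of rank two. Then, for every class $\alpha$ of simple arcs,
\begin{equation}\label{E:main}
	\PP_m(\gamma\in\alpha)=\frac1{a_0\,b_m}\sum_LN_m(\alpha,L)\,c_m(\alpha,L).
\end{equation}
The series converges absolutely, and $a_0b_m\ne0$.
\end{theorem}

The formula is effective. Keeping only finitely many Taylor coefficients in $K$ gives finite determinants, which converge to $A$ locally uniformly. Their coefficients are polynomials in $\rho$, and each is brought into the form \eqref{E:expansion} by finitely many uses of $M+M^{-1}=\Tr M$. By the continuity of $\Phi^\alpha_m$, the resulting expressions converge to \eqref{E:main}.

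For $n=1$ there are two classes, $\alpha_0$ and $\alpha_1$, where $\alpha_1$ has the hole on its left. Then $A_m=G_0+\rho\,G_1$ with invariant functions $G_0$ and $G_1$. These can be recovered from the two diagonal entries, and \eqref{E:main} becomes a series of images,
\[
	\PP_m(\gamma\in\alpha_1)=\frac1{Z_{m,m}}\sum_{l\ge0}
	\big(Z_{m,\,m+2l}-Z_{m,\,-m-2l}\big).
\]
For $n\ge2$ infinitely many classes have the same holonomy for all diagonal $\rho$, and the non-abelian determinant is what separates them.

Finally, we return to Lawler's measure $\nu_D$ for $\kappa=4$. For $m\in\{0,1\}^n$, Aru and Bordereau, \cite{AB}, showed that
\[
	\nu_D=\mathcal G_m\,\PP_m\qquad\text{on the event }\{[\gamma]=m\}.
\]
Here $\mathcal G_m$ is the Gaussian weight of the boundary data, that is, the exponential of $-1/2$ times the regularized Dirichlet energy of the mean of the field. Combining this with Theorem \ref{T:main} gives the first part of the next theorem. The second part follows from \eqref{E:sde} by Girsanov's theorem, applied to the bounded martingale $M$.

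\begin{theorem}[Partition function of SLE$_4$]\label{T:lawler}
For every class $\alpha$ of simple arcs from $x$ to $y$, and with $m=[\alpha]$,
\[
	\nu_D(\gamma\in\alpha)=\frac{\mathcal G_m}{a_0\,b_m}\sum_LN_m(\alpha,L)\,c_m(\alpha,L).
\]
The partition function of Lawler's SLE$_4$ is the sum of these numbers over all $\alpha$. Conditioned on a class $\alpha$ of positive mass, the curve is the Schiffer diffusion with
\[
	dW_t=2\,dB_t+\Big(4\,\partial_\xi\ln\Phi^\alpha_m(A_m)-2\,j^m_0\Big)\,dt .
\]
\end{theorem}

\end{document}
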